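\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\proof{\noindent {\it Proof.}\;}
\def\qed{\hfill $\square$\medskip}
\def\s{\sigma}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}\def\PP{\mathbb P}
\def\z{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantum cohomology of (co)minuscule spaces\\
A short proof of strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, uniform proof of the strange duality theorem of Chaput,
Manivel and Perrin, with its explicit coefficients, for all minuscule and
cominuscule homogeneous spaces. The only geometric input is the equivariant
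quantum Chevalley formula. The rest is linear algebra, based on the fact that
the quantum product by the hyperplane class is a normal operator.
\end{abstract}

\section{Introduction}

This note returns to the {\it strange duality} of Chaput, Manivel and Perrin
\cite{cmp2}, a symmetry of the quantum cohomology of (co)minuscule homogeneous
spaces which inverts the quantum parameter. Their statement is uniform, but
their proof goes through the classification. We give a single argument for all
these spaces.

Let $G$ be a simple complex group with simple roots $\alpha_1,\ldots,\alpha_r$
and highest root $\theta=\sum n_i\alpha_i$. Let $\beta=\alpha_b$ be a simple root
with $n_b=1$, and $P$ the corresponding maximal parabolic subgroup. The varieties
$X=G/P$ are the cominuscule spaces. They include the minuscule ones, because
$C_n/P_1=A_{2n-1}/P_1$ and $B_n/P_n=D_{n+1}/P_{n+1}$. As in \cite{cmp2}, the root
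data of these two families are those of the larger group.\footnote{This
convention is needed. With the root data of $C_n$, $n\ge 2$, the formula below
would send the hyperplane class $H$ of $\PP^{2n-1}$ to a multiple of $H^{-2}$,
although $H^{2n}=q$.}

Write $W$ and $W_P$ for the Weyl groups of $G$ and $P$, $w_P$ for the longest
element of $W_P$, and $W_X$ for the set of shortest representatives of $W/W_P$.
The small quantum cohomology ring with rational coefficients and with $q$
inverted is denoted $QH^*(X)_{loc}$. It is graded, and free over $\QQ[q,q^{-1}]$
on the Schubert classes $\s(w)$, $w\in W_X$, of degree $\ell(w)$. Given a reduced
word $w=s_{i_1}\cdots s_{i_\ell}$, put
$$\delta(w)=\#\{k : i_k=b\},\qquad
y(w)=\prod_{k=1}^{\ell}n_{i_k}^{\epsilon_{i_k}},$$
where $\epsilon_i=-1$ if $\alpha_i$ is shorter than $\theta$, and $\epsilon_i=1$
otherwise. As an argument of $\s$, $\delta$ or $y$, an element of $W$ stands for
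the shortest representative of its coset.

\begin{theo}[Strange duality, {\cite[Theorem 1.1]{cmp2}}]\label{SD}
For every (co)minuscule space $X$, the formulas
$$\iota(q)=y(s_\theta)\,q^{-1},\qquad
\iota(\s(w))=y(w)\,q^{-\delta(w)}\,\s(w_Pw)$$
define an involutive ring automorphism of $QH^*(X)_{loc}$.
\end{theo}

The Grassmannian case is due to Postnikov \cite{Po} and, at $q=1$, to Hengelbrock
\cite{He}. Chung-Halpern and Rietsch \cite{CR} have recently interpreted that
case within Peterson's theory. The proof in \cite{cmp2} quotes Postnikov's
theorem, compares quantum Pieri rules term by term for the Lagrangian and
orthogonal Grassmannians, and treats quadrics and the two exceptional spaces by
explicit calculation, with a computer for $E_7$. The identification of the
duality with complex conjugation in \cite{cmp3} is also made case by case.

Our proof runs as follows. After specializing $q$, the product by the hyperplane
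class is an operator $F$ lying in an explicit Lie algebra $L$ of endomorphisms of
$H^*(X,\CC)$. We show that the quantum multiplication operators are exactly the
operators that commute with the centralizer of $F$ in $L$. Conjugation by $\iota$
preserves $L$ and sends $F$ to a multiple of its adjoint. Since $F$ is normal,
this preserves the centralizer, and hence the product. We use no Pieri rule, no
presentation of the ring and no result of \cite{cmp1,cmp2,cmp3}. The one theorem
we quote is the equivariant quantum Chevalley formula, which holds on every
$G/P$.

The closest earlier work is that of Golyshev and Manivel \cite{GM}. For minuscule
$X$, the operator $F$ is Kostant's cyclic element \cite{Ko} acting in a minuscule
representation (see also \cite{LT}). Golyshev and Manivel prove that its
centralizer acts by quantum multiplications, by explicit calculation in types $A$
and $D$ and by computer in types $E_6$ and $E_7$. They also observe that the
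normality of the cyclic element determines, up to scalars, the complex conjugates
of the corresponding classes. What we add is a direct proof of Proposition
\ref{commutant}, which covers the non simply-laced spaces as well, and the
deduction of Theorem \ref{SD} from it. The idea of recovering the whole ring from
the equivariant Chevalley formula is taken from Mihalcea \cite{Mi}. Other sources
are indicated where they are used.

\section{A symmetry of the extended Dynkin diagram}

This section collects elementary facts about roots. Put $\alpha_0=-\theta$,
$n_0=1$ and $I=\{0,\ldots,r\}$. For a root $\alpha$ let
$\kappa(\alpha)=|\theta|^2/|\alpha|^2\ge 1$, and set $\kappa_i=\kappa(\alpha_i)$
and $m_i=n_i/\kappa_i$. Then
\begin{equation}\label{null}
\sum_{i\in I}n_i\alpha_i=0,\qquad \sum_{i\in I}m_i\alpha_i^\vee=0 .
\end{equation}
The coroot lattice $Q^\vee$ is generated by the $\alpha_i^\vee$, $i\in I$,
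subject to the second relation only. The $m_i$ are integers, so
$\kappa_b=m_b=1$. A short simple root can only occur here in types $B$ and $C$,
and it then has $n_i=\kappa_i=2$. The factors of $y(w)$ can therefore be written
\begin{equation}\label{factor}
n_i^{\epsilon_i}=n_i/\kappa_i^2 .
\end{equation}

Let $\omega$ and $\varpi$ be the fundamental weight and coweight attached to
$\beta$, and $\rho$ the half sum of the positive roots. The map
$w\mapsto\mu=w\varpi$ identifies $W_X$ with the orbit $\Lambda=W\varpi$, and we
write $\s_\mu$, $\ell(\mu)$, $\delta(\mu)$, $y(\mu)$ accordingly. In particular
$\s_\varpi=1$. Since $\pair{\varpi}{\alpha}$ is the coefficient of $\beta$ in
$\alpha$, the hypothesis $n_b=1$ gives
\begin{equation}\label{small}
\pair{\mu}{\alpha}\in\{-1,0,1\}\qquad
\mbox{for all $\mu\in\Lambda$ and all roots $\alpha$.}
\end{equation}

\begin{lemm}\label{word}
If $w=s_{i_1}\cdots s_{i_\ell}$ is a reduced word for $w\in W_X$, and
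$\mu=w\varpi$, then $\varpi-\mu=\alpha_{i_1}^\vee+\cdots+\alpha_{i_\ell}^\vee$.
In particular $\ell(\mu)=\pair{\varpi-\mu}{\rho}$ and
$\delta(\mu)=\pair{\varpi-\mu}{\omega}$, and $y(\mu)$ does not depend on the word.
\end{lemm}

\proof Write $w=s_iu$ with $i=i_1$. Then $u\in W_X$ and $u^{-1}\alpha_i$ is
positive, so $\pair{u\varpi}{\alpha_i}$ is $0$ or $1$. It is not $0$, because
$w\varpi\ne u\varpi$. Thus $w\varpi=u\varpi-\alpha_i^\vee$, and we conclude by
induction. \qed

The next symmetry is well known. Lam and Shimozono \cite[\S 11]{LS} use it when
they suggest a link between strange duality and the affine Grassmannian.

\begin{lemm}\label{flip}
There is an involution $i\mapsto i'$ of $I$, exchanging $0$ and $b$, such that
$$w_P\alpha_i=-\alpha_{i'},\qquad n_{i'}=n_i,\qquad \kappa_{i'}=\kappa_i .$$
\end{lemm}

\proof The involution $-w_P$ permutes the $\alpha_i$ with $i\ne 0,b$. Since $w_P$
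fixes $\varpi$, the root $w_P\theta$ has coefficient one on $\beta$, so
$w_P\theta-\beta$ is a nonnegative combination of these $\alpha_i$. Applying
$-w_P$, so is $w_P\beta-\theta$. As $\theta$ is the highest root,
$w_P\beta=\theta$. This defines $i\mapsto i'$. Root lengths are preserved. So are
the $n_i$, because the linear relation among the $\alpha_i$ is unique up to a
scalar and $n_0=n_b$. \qed

Let $N$ be the degree of $q$, that is, the index of $X$. The positive roots
outside the Levi factor of $P$ add up to $N\omega$, which means that
$\rho+w_P\rho=N\omega$. Pairing this with $\beta^\vee$ and with $\varpi-\mu$, we
get
\begin{equation}\label{degree}
N=1+\pair{\theta^\vee}{\rho}=1+\sum_{i=1}^r m_i,\qquad
\ell(\mu)+\ell(w_P\mu)=N\delta(\mu).
\end{equation}

\section{The quantum product by the hyperplane class}

Let $V=H^*(X,\CC)$. For $i\in I$, define endomorphisms of $V$ by
$h_i\s_\mu=\pair{\mu}{\alpha_i}\s_\mu$ and
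$$e_i\s_\mu=\begin{cases}\s_{\mu+\alpha_i^\vee}&\mbox{if }\pair{\mu}{\alpha_i}=-1,\\
0&\mbox{otherwise,}\end{cases}\qquad
f_i\s_\mu=\begin{cases}\s_{\mu-\alpha_i^\vee}&\mbox{if }\pair{\mu}{\alpha_i}=1,\\
0&\mbox{otherwise.}\end{cases}$$
Such operators are familiar from the combinatorics of minuscule representations,
see \cite{Gr}. The $f_i$ are nonzero because $\Lambda$ spans the coweight space
and is stable under reflections. They shift $\mu$ by distinct amounts, so they
are linearly independent.

\begin{lemm}\label{relations}
We have $[h_i,e_j]=\pair{\alpha_j^\vee}{\alpha_i}e_j$,
$[h_i,f_j]=-\pair{\alpha_j^\vee}{\alpha_i}f_j$ and $[e_i,f_i]=h_i$. If $i\ne j$,
then $[e_i,f_j]=0$.
\end{lemm}

\proof The first three relations follow at once from the definitions and
(\ref{small}). So does the last one if $\alpha_i$ and $\alpha_j$ are orthogonal.
Otherwise they form an obtuse angle. Then $e_if_j\s_\mu\ne0$ would force
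$\pair{\mu}{\alpha_i}=-1+\pair{\alpha_j^\vee}{\alpha_i}\le-2$, and
$f_je_i\s_\mu\ne0$ would force $\pair{\mu}{\alpha_j}\ge2$. Both are excluded by
(\ref{small}). \qed

Here is the result we quote. Let $T\subset P$ be the maximal torus, and
$H=\s(s_\beta)$.

\begin{theo}[{\cite[Theorem 10.1]{FW}, \cite[Theorem 6.4]{Mi}}]\label{chevalley}
The $T$-equivariant quantum cohomology of $X$ is a commutative and associative
algebra, free over $H_T^*({\rm pt})[q]$ on the Schubert classes. It reduces to
the quantum cohomology of $X$ when the equivariant parameters are set to zero.
For $w\in W_X$,
$$H*\s(w)=(\omega-w\omega)\,\s(w)+\sum_\alpha d_\alpha\,\s(ws_\alpha)
+\sum_\alpha d_\alpha\,q^{d_\alpha}\s(ws_\alpha),\qquad
d_\alpha=\pair{\alpha^\vee}{\omega}.$$
The sums are over the positive roots $\alpha$ outside the Levi factor of $P$ for
which the coset $ws_\alpha W_P$ has length $\ell(w)+1$, respectively
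$\ell(w)+1-Nd_\alpha$.
\end{theo}

(In \cite{Mi} the classes are indexed by dimension, and the equivariant
parameters differ from ours by the action of the longest element of $W$.)

We now specialize $q$ to the positive number $q_0=y(s_\theta)^{1/2}$. This makes
$V$ an algebra, and we write $M_v$ for the multiplication by $v\in V$. Put
$a_0=q_0$, $a_i=\kappa_i$ for $i\ne0$, and
$$F=\sum_{i\in I}a_if_i,\qquad E=\sum_{i\in I}\frac{n_i}{a_i}\,e_i .$$

\begin{prop}\label{deform}
We have $M_H=F$. Moreover, there is a linear combination $h$ of the $h_i$, with
distinct eigenvalues, such that each $M_v$ is the value at $t=0$ of a polynomial
family of operators $M_v(t)$ commuting with $F+th$.
\end{prop}

\proof In Theorem \ref{chevalley} put $\mu=w\varpi$ and $\gamma=w\alpha$. The
positive roots $\alpha$ outside the Levi factor correspond to the roots $\gamma$
with $\pair{\mu}{\gamma}=1$, and
$d_\alpha=\kappa(\alpha)/\kappa_b=\kappa(\gamma)$. The class $\s(ws_\alpha)$ is
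$\s_{\mu-\gamma^\vee}$, of degree $\ell(\mu)+\pair{\gamma^\vee}{\rho}$ by Lemma
\ref{word}. So the first sum retains the simple roots $\gamma$, and equals
$\sum_{i\ne0}\kappa_if_i\s_\mu$. The second sum retains the $\gamma$ with
$-\pair{\gamma^\vee}{\rho}=N\kappa(\gamma)-1$. Writing
$-\gamma=\sum_{i=1}^rk_i\alpha_i$, we have $k_i\le n_i$, so by (\ref{degree})
$$-\pair{\gamma^\vee}{\rho}=\kappa(\gamma)\sum_{i=1}^r\frac{k_i}{\kappa_i}
\le\kappa(\gamma)(N-1)\le N\kappa(\gamma)-1 .$$
Equality holds throughout exactly when $\gamma=-\theta$. The second sum is thus
$qf_0\s_\mu$, and $M_H=F$.

Choose $\xi$ in the Lie algebra of $T$ such that the numbers
$\pair{\xi}{w\omega}$, $w\in W_X$, are distinct, and put
$h\s(w)=-\pair{\xi}{w\omega}\s(w)$. An invariant scalar product identifies
$\omega$ with a multiple of $\varpi$. Hence $\pair{\xi}{w\omega}$ is a linear
function of $w\varpi$, and $h$ is a combination of the $h_i$. Let $M_v(t)$ be the
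equivariant multiplication by $v$, evaluated at $t\xi$ and $q_0$. These operators
commute with each other, and $M_H(t)$ differs from $F+th$ by a scalar. \qed

The next lemma adapts an observation of Kostant \cite{Ko} on cyclic elements.

\begin{lemm}\label{normal}
There is a Hermitian scalar product on $V$ for which the $\s_\mu$ are orthogonal,
each $f_i^*$ is a positive multiple of $e_i$, and $F^*$ is a positive multiple of
$E$. For this scalar product $F$ is normal.
\end{lemm}

\proof Choose $\lambda>0$ with $\prod_{i\in I}(\lambda n_i/a_i^2)^{m_i}=1$. By
(\ref{null}) there is a homomorphism $\psi:Q^\vee\to\RR_{>0}$ with
$\psi(\alpha_i^\vee)=\lambda n_i/a_i^2$ for all $i\in I$. Declare the $\s_\mu$
orthogonal, with $\|\s_\mu\|^2=\psi(\varpi-\mu)$. Then
$f_i^*=\psi(\alpha_i^\vee)e_i$, so $F^*=\lambda E$. Finally
$[E,F]=\sum_{i\in I}n_ih_i=0$ by Lemma \ref{relations} and (\ref{null}). \qed

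\section{The quantum ring as a commutant}

If $F$ had distinct eigenvalues, the $M_v$ would simply be the operators
commuting with $F$. This fails in general, and we replace $F$ by its centralizer
in the Lie algebra $L\subset\End(V)$ generated by the $e_i$ and $f_i$, $i\in I$:
$$\z=\{x\in L : [F,x]=0\}.$$

Let $L_0$ be the span of the $h_i$. For $k>0$, let $L_k$ be the span of the
iterated brackets of length $k$ in the $f_i$, and define $L_{-k}$ likewise with
the $e_i$. Lemma \ref{relations} and the Jacobi identity give
$[L_k,L_l]\subset L_{k+l}$, so $L=\sum_{k\in\ZZ}L_k$. (This sum is not direct.)
By Lemma \ref{normal}, $L_k^*=L_{-k}$.

Recall that if $x\in\End(V)$ is normal, then $\ad x$ is diagonalizable and
\begin{equation}\label{kernel}
\ker(\ad x)=\ker(\ad x^*)=\ker\big((\ad x)^2\big),
\end{equation}
as one sees in an orthonormal basis of eigenvectors of $x$. In particular $\z$ is
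also the centralizer of $E$ in $L$, and is stable under adjoints.

For simply-laced $G$ the following lemma is a result of Kostant \cite{Ko}. For
its counterpart in affine Lie algebras see \cite[Chapter 14]{Ka}. We give a
direct proof, which does not require identifying $L$.

\begin{lemm}\label{abelian}
The Lie algebra $\z$ is abelian.
\end{lemm}

\proof Put $\z_k=\z\cap L_k$. The operator $\Delta=\ad F^*\circ\ad F$ is
diagonalizable, has the same kernel as $\ad F$, and preserves each $L_k$. The
spectral projection onto this kernel is a polynomial in $\Delta$, so it preserves
each $L_k$ too. Hence $\z=\sum_k\z_k$.

An element $x\in L_0$ acts by $\s_\mu\mapsto\pair{\mu}{\eta}\s_\mu$ for some
linear combination $\eta$ of roots, and
$[F,x]=\sum_i a_i\pair{\alpha_i^\vee}{\eta}f_i$. This vanishes only if $\eta=0$,
so $\z_0=0$. It follows that every $x\in\z_k$ is normal, since
$[x,x^*]\in[\z_k,\z_{-k}]\subset\z_0$.

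Let $x\in\z_k$ and $z\in\z_l$. We prove that $[x,z]=0$ by induction on $|k|+|l|$.
Since $\z_0=0$, we may assume that $0<|k|\le|l|$. By (\ref{kernel}) we may
replace $x$ by $x^*$, and so assume that $k$ and $l$ have opposite signs. Then
$[x,z]\in\z_{k+l}$ with $|k+l|<|l|$. By induction $[x,[x,z]]=0$, and
(\ref{kernel}) gives $[x,z]=0$. \qed

We now conjugate $F+th$ into $\z$. This is a finite dimensional version of a
device of Drinfeld and Sokolov \cite{DS}.

\begin{prop}\label{commutant}
An endomorphism of $V$ commutes with $\z$ if and only if it equals $M_v$ for some
$v\in V$.
\end{prop}

\proof Let $A\subset\End(V)$ be the algebra of operators commuting with $\z$.
Since $\ad F$ is diagonalizable and preserves $L$, we have $L=[L,F]\oplus\z$. The
map
$$L\times\z\longrightarrow L,\qquad (x,z)\longmapsto \exp(x)\,z\,\exp(-x),$$
is therefore a submersion at $(0,F)$, its differential there being
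$(x,z)\mapsto[x,F]+z$. Take $h\in L_0$ as in Proposition \ref{deform}. By the
implicit function theorem, for small $t$ we can write
$$F+th=g_t\,z_t\,g_t^{-1},\qquad z_t\in\z,\quad g_t\in GL(V),\quad
\lim_{t\to0}g_t=1 .$$

The discriminant of the characteristic polynomial of $F+th$ is a polynomial in
$t$. It is nonzero, since its leading coefficient is the discriminant for $h$. So
for small $t\ne0$ the operator $z_t$ has distinct eigenvalues, and its commutant
is $\CC[z_t]$. We have $A\subset\CC[z_t]$ because $z_t\in\z$, and
$\CC[z_t]\subset A$ by Lemma \ref{abelian}. Thus $A$ is the commutant of $z_t$
for every small $t\ne0$, and $\dim A=\dim V$.

As $M_v(t)$ commutes with $F+th$, we get $g_t^{-1}M_v(t)g_t\in A$. Letting $t$
tend to $0$ gives $M_v\in A$. The $M_v$ form a space of dimension $\dim V$, so
they fill $A$. \qed

\section{Strange duality}

We can now prove Theorem \ref{SD}. Define $\iota$ as the $\QQ$-linear map sending
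$q^k\s(w)$ to $\iota(q)^k\iota(\s(w))$. Since $y(s_\theta)/q_0=q_0$, it
specializes at $q=q_0$ to the linear map
$$J:V\to V,\qquad J\s_\mu=y(\mu)\,q_0^{-\delta(\mu)}\,\s_{w_P\mu}.$$

\begin{lemm}\label{conj}
We have $J^2=1$, $JLJ=L$ and $JFJ=E$.
\end{lemm}

\proof Let $\chi:Q^\vee\to\RR_{>0}$ be the homomorphism with
$\chi(\beta^\vee)=1/q_0$ and $\chi(\alpha_i^\vee)=n_i/\kappa_i^2$ for $i\ne0,b$.
By Lemma \ref{word} and (\ref{factor}),
$$y(\mu)\,q_0^{-\delta(\mu)}=\chi(\varpi-\mu).$$
For $\mu=s_\theta\varpi=\varpi-\theta^\vee$ we have $\delta(\mu)=m_b=1$, so
$\chi(\theta^\vee)=y(s_\theta)/q_0=q_0$. Hence $\chi(\alpha_0^\vee)=1/q_0$, and
by Lemma \ref{flip} the values of $\chi$ are given by the single formula
$$\chi(\alpha_i^\vee)=\frac{n_i}{a_ia_{i'}}\qquad(i\in I).$$
This is symmetric in $i$ and $i'$, so $\chi\circ w_P=\chi^{-1}$. As $w_P$ fixes
$\varpi$, it follows that $J^2=1$.

Next, $w_P(\mu-\alpha_i^\vee)=w_P\mu+\alpha_{i'}^\vee$ and
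$\pair{w_P\mu}{\alpha_{i'}}=-\pair{\mu}{\alpha_i}$. Therefore
$Jf_iJ=\chi(\alpha_i^\vee)e_{i'}$. So conjugation by $J$ permutes the generators
of $L$ up to scalars, and
$$JFJ=\sum_{i\in I}a_i\,\frac{n_i}{a_ia_{i'}}\,e_{i'}
=\sum_{i\in I}\frac{n_{i'}}{a_{i'}}\,e_{i'}=E,$$
as required. \qed

\noindent{\it Proof of Theorem \ref{SD}.} Since $\z$ is the centralizer in $L$ of
both $F$ and $E$, Lemma \ref{conj} gives $J\z J=\z$. By Proposition
\ref{commutant}, $JM_vJ$ is then a multiplication operator for every $v\in V$. It
sends $1$ to $Jv$, because $J1=1$. Hence $JM_vJ=M_{Jv}$, which says that $J$ is
an algebra automorphism of $V$.

It remains to restore $q$. By (\ref{degree}), $\iota$ sends elements of degree
$d$ to elements of degree $-d$. If $u,v\in QH^*(X)_{loc}$ are homogeneous, then
$\iota(u*v)-\iota(u)*\iota(v)$ and $\iota^2(u)-u$ are thus homogeneous, and they
vanish at $q=q_0$. In a homogeneous element, the coefficient of each Schubert
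class is a monomial in $q$. So both differences are zero. \qed

The proof also accounts for the coefficients of the highest root in $y(w)$. They
are what makes $JFJ$ commute with $F$, through the relation
$\sum_{i\in I}n_i\alpha_i=0$. For simply-laced $G$, Lemma \ref{word} gives
$y(s_\theta)=\prod n_i^{n_i}$. In type $E_7$ this is $2^{14}3^6=11943936$, in
agreement with \cite{cmp2}.

\section{Two consequences}

Write $\s(u)*\s(v)=\sum_{w,d}C_{u,v}^{w,d}\,q^d\s(w)$, so that the
$C_{u,v}^{w,d}$ are the three-point Gromov-Witten invariants of $X$. Applying
$\iota$ and comparing coefficients gives the enumerative form of the duality, as
in \cite[\S 5]{cmp2}.

\begin{coro}
Let $u,v,w\in W_X$, and suppose that $d+d'=\delta(u)+\delta(v)-\delta(w)$. Then
$$y(s_\theta)^d\,y(w)\,C_{u,v}^{w,d}=y(u)\,y(v)\,C_{w_Pu,\,w_Pv}^{w_Pw,\,d'}.$$
\end{coro}

We also recover the semisimplicity theorem, which is proved case by case in
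\cite{cmp3}.

\begin{coro}
The complex quantum cohomology algebra of $X$ is semisimple at every nonzero
value of $q$.
\end{coro}

\proof By homogeneity it suffices to take $q=q_0$. The proof of Proposition
\ref{commutant} identifies the algebra with $\CC[z_t]$, where $z_t$ has distinct
eigenvalues. \qed

\end{document}
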